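\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{informal}{Theorem (Informal)}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\xhdr}[1]{\par\smallskip\noindent\textbf{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{A Simple Proof of No-Regret Bayesian Recommendation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the online Bayesian recommendation problem of Feng, Tang and Xu. A platform sees which of $m$ states a product is in and, over $T$ rounds, learns to persuade users whose utility it does not know. Their main theorem gives regret $O(\log\log T)$, independent of $m$, when the users' ranking of the states is known. We prove this guarantee with a single loop and a single potential function, and obtain the bound $\log_2\log_2T+9$.

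We also give short, self-contained proofs of their other two main results, each in a stronger form. When the ranking is unknown, the same potential gives regret $m^2\log_2\log_2T+8m^4$, which answers a question they left open. Finally, every policy has regret at least $\log_2\log_2T-4$ on some instance with two states.
\end{abstract}

\section{Introduction}

A platform that recommends videos knows more about each video than its users do. It profits from this advantage only as long as its recommendations are worth following. If it does not know what users want, it has to find that limit by trial, and the two kinds of error have very different costs.

\begin{example}[A recommendation badge]
Half of the videos are good. A user gains $1/2$ from watching a good video and loses $1$ from watching a bad one. If the platform puts a badge on all good videos and on half of the bad ones, the user follows the badge and watches with probability $3/4$. With slightly fewer badges the platform loses a little. With slightly more, the user ignores the badge and watches nothing.
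\end{example}

\citet{FTX} formalized this learning problem as \emph{online Bayesian recommendation} and showed that its regret grows like $\log\log T$. The purpose of this paper is to give simpler proofs of their results.

\subsection{Our Contributions and Techniques}

Table~\ref{tab} compares the bounds. \citet{FTX} state their upper bounds for two policies, \texttt{ConRP} and \texttt{LP-RP}. We attain the same or better guarantees with simpler policies, in the same model and with the same information. Our proofs use no result of theirs and no theorem on pricing or oracle optimization. Throughout, $\log=\log_2$ and $T\ge2$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
& \citet{FTX} & This paper\\
\midrule
Known order & $O(\log\log T)$ & $\log\log T+9$ \ [Theorem~\ref{thm:known}]\\
Affine preference & $O(\log\log T)$ & $2\log\log T+14$ \ [Section~\ref{sec:ext}]\\
Unknown order & $O(m2^{m}\log\log T\wedge m^6\log^{O(1)}(mT))$ & $m^2\log\log T+8m^4$ \ [Theorem~\ref{thm:unknown}]\\
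Lower bound & $\Omega(\log\log T)$ & $\log\log T-4$ \ [Theorem~\ref{thm:lower}]\\
\bottomrule
\end{tabular}
\caption{Regret with $m$ states and $T$ rounds.}
\label{tab}
\end{table}

\xhdr{Known ordinal preference}
The platform searches for its optimal payoff in an interval $[L,R]$. The original policy first brackets this number and then scans a sequence of finer and finer grids. Its proof estimates the cost of each scan, using an induction that ties the mesh of the grid to the length of the interval.

We use no grids. Our policy always tests the point a fraction $q$ of the way from $L$ to $R$, and it squares $q$ when the test is rejected (once $L>0$). Such a rejection leaves the ratio $(R-L)/q$ unchanged, while an acceptance lowers it by exactly $R-L$. The losses of all accepted tests therefore telescope to a constant, and it only remains to count rejections.

\begin{informal}
With a known order, regret $\log\log T+O(1)$ is achievable.
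\end{informal}

\xhdr{Unknown ordinal preference}
We run the same search with a guessed order. After a rejection we try the schemes that differ from the current one in at most two states. If they all fail, the current scheme is close to optimal. If one succeeds, it exposes a pair of states that the guess has the wrong way round, and this can happen only $\binom m2$ times. This argument replaces the enumeration of orders, the construction of an interior point, and the membership-oracle solver of \citet{LSV}.

\begin{informal}
With an unknown order, regret $\mathrm{poly}(m)\log\log T$ is achievable.
\end{informal}

\xhdr{Lower bound}
The original proof decomposes arbitrary schemes into binary ones, reduces from pricing, and invokes the lower bound of \citet{KL}. We replace the first two steps by one identity and the third by a one-round potential inequality. The resulting bound determines the minimax regret for a known order up to an additive constant.

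\begin{informal}
Every policy has worst-case regret at least $\log\log T-O(1)$.
\end{informal}

\subsection{Related Work}

First, the closest work is \citet{FTX}. We take from it the model, the threshold schemes, the incentive test with its cost bound, and the idea of halving until the first acceptance. Section~\ref{sec:prelim} reproves the facts we need. That paper also uses schemes supported on two states to start \texttt{LP-RP}. Our Lemma~\ref{lem:pair} extends this idea from the zero scheme to an arbitrary starting scheme.

Second, squaring a step size after each rejection is due to \citet{KL}, who used it to price a good of fixed unknown value. Their lower bound is also the source of our uniformly random value and its interval of consistent candidates. \citet[Appendix~A]{LS} give a concise analysis of that pricing policy, which charges a constant to each scale. Our change is to fix the \emph{fraction} between rejections instead of the step, so that the scales need not be analyzed separately.

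Third, later work obtains $\log\log T$ rates in neighboring persuasion models. \citet{LL} treat an unknown prior with a two-phase search like that of \citet{FTX}. \citet{PZTC} treat an unknown updating bias by scanning grids in phases, and prove a matching lower bound with Yao's principle and martingale arguments. In both papers the receiver's utility is known. To our knowledge, the fixed-fraction analysis and the bound of Theorem~\ref{thm:unknown} are new.

\section{Preliminary}\label{sec:prelim}

\subsection{Basic Setup}

A video has a state in $[m]$, drawn from a known prior $\lambda$. In state $i$, a user gains $\delta_i\in\mathbb R$ by watching instead of skipping. The vector $\delta$ is common to all users and unknown to the platform. As in \citet{FTX}, we assume that $\lambda_i\delta_i>0$ for some $i$ and that $\sum_i\lambda_i\delta_i<0$. In particular, $m\ge2$.

In round $t\in[T]$ the platform commits to a signaling scheme $\pi_t$, which sends signal $\sigma$ from a finite set with probability $\pi_t(i,\sigma)$ in state $i$. A fresh state and a signal $\sigma_t$ are drawn. The user best responds to his posterior, so he watches if and only if
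\[
\sum\nolimits_i\lambda_i\,\pi_t(i,\sigma_t)\,\delta_i\ge0 .
\]
The platform observes the state, the signal and the action. Its payoff $U(\pi_t)$ is the probability that the user watches.

\subsection{Stackelberg Regret and Benchmark}

Let $v=\max_\pi U(\pi)$; our assumptions give $0<v<1$. The \emph{regret} of a policy is $\E\sum_{t\le T}(v-U(\pi_t))$.

A \emph{direct} scheme either recommends the video or does not. We identify it with a point $x$ of the box $\prod_i[0,\lambda_i]$, where $x_i$ is the probability that the state is $i$ and the video is recommended. Its \emph{level} is $|x|=\sum_ix_i$. It is \emph{incentive compatible} (IC) if $\delta\cdot x\ge0$. In that case the user follows the recommendation, so $U(x)\ge|x|$. Conversely, for any scheme $\pi$, the vector $x_i=\Pr[\text{state }i\text{ and the user watches}]$ is IC and has level $U(\pi)$. This is the revelation argument of \citet{KG}, and it gives
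\begin{equation}\label{eq:v}
v=\max\{|x| : x\text{ is IC}\}.
\end{equation}

Given an order $\prec$ on the states and $u\in[0,1]$, let $F_\prec(u)$ be the direct scheme that fills the coordinates one after another, in that order, until the level reaches $u$. The order is \emph{correct} if $i\prec j$ implies $\delta_i\ge\delta_j$.

\begin{lemma}\label{lem:fill}
If $\prec$ is correct, then $F_\prec(u)$ is IC if and only if $u\le v$.
\end{lemma}
\begin{proof}
Necessity follows from \eqref{eq:v}. If $u\le v$, scaling down a maximizer of \eqref{eq:v} gives an IC scheme of level $u$. Among schemes of level $u$, the greedy one $F_\prec(u)$ maximizes $\delta\cdot x$.
\end{proof}

\subsection{A Subroutine for Testing Incentive Compatibility}

To \emph{test} a direct scheme $x\ne0$, play it until it first recommends the video. The user then watches if and only if $x$ is IC, and we say that the test is \emph{accepted} or \emph{rejected} accordingly.

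\begin{lemma}\label{lem:cost}
The expected regret of a test at level $u$ is at most its \emph{cost}, defined as $(v-u)/u$ if the scheme is IC and $v/u$ otherwise.
\end{lemma}
\begin{proof}
The test lasts at most $1/u$ rounds in expectation. Each round has regret at most $v-u$ in the first case and at most $v$ in the second.
\end{proof}

Our policies choose each test deterministically from the earlier answers, and answers are never wrong. The list of tests is therefore fixed by the instance, and running out of rounds only truncates it. So it suffices to add up the costs over the whole list.

\section{Fixed-Fraction Policy for Known Ordinal Preference}

In this section the platform knows a correct order $\prec$.

\xhdr{Overview of the algorithm}
Algorithm~\ref{alg:known} keeps an interval $[L,R]$ that contains $v$, and cuts it at the fraction $q$. It starts by bisecting. Once a test has been accepted, each rejection squares $q$.

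\begin{algorithm}[ht]
\caption{Fixed-fraction policy}\label{alg:known}
\DontPrintSemicolon
$(L,R,q)\gets(0,1,1/2)$\;
\While{$q>1/T$}{
  $u\gets L+q(R-L)$; test $F_\prec(u)$\;
  \lIf{accepted}{$L\gets u$}
  \lElse{$R\gets u$, and if $L>0$ also $q\gets q^2$}
}
Play $F_\prec(L)$ until the end.\;
\end{algorithm}

\begin{theorem}\label{thm:known}
On every instance, Algorithm~\ref{alg:known} has regret at most $\log\log T+9$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fill}, $L\le v\le R$ throughout. Consider the potential
\[
\Phi=\frac{R-L}{q}.
\]
An acceptance shortens the interval by $q(R-L)$, so it lowers $\Phi$ by $R-L$. A rejection multiplies the length of the interval by $q$, so it leaves $\Phi$ unchanged if $L>0$ and halves it if $L=0$. Thus $\Phi$ starts at $2$ and never increases.

\xhdr{Acceptances}
Let $u_0$ be the first accepted level. Just before that test, $(L,R,q)=(0,2u_0,1/2)$ and $\Phi=4u_0$. Every accepted test has $u\ge u_0$, so it costs at most $(R-L)/u_0$, which is the drop in $\Phi$ divided by $u_0$. These costs sum to at most $4$.

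\xhdr{Rejections}
The levels rejected while $L=0$ are $1/2,1/4,\dots$ and all exceed $v$, so their costs $v/u$ sum to at most $2$. Each later rejection costs at most $1$. After $k$ of them $q=2^{-2^k}$, so there are at most $\lceil\log\log T\rceil$.

\xhdr{After the loop}
Now $v-L\le q\Phi\le2/T$, so the remaining rounds contribute at most $2$.
\end{proof}

\section{Implementing the Policy for Unknown Ordinal Preference}

The platform now knows nothing about $\delta$. It keeps a guessed order $\prec$ and an IC scheme $x$ of level $L$. If $F_\prec(u)$ is rejected, then either $u$ is too large or the guess is wrong. The next two lemmas let the platform make progress in both cases.

\subsection{Two-State Moves}

Fix a direct scheme $x$ and $\varepsilon>0$. For states $i\ne j$, put $s=x_i+x_j+\varepsilon$. If $s\le\lambda_i+\lambda_j$, the \emph{move} $x^{ij}$ puts mass $\min\{s,\lambda_i\}$ on $i$, puts the rest of $s$ on $j$, and agrees with $x$ elsewhere. There are at most $m(m-1)$ moves, all of level $|x|+\varepsilon$.

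\begin{lemma}\label{lem:pair}
If $x$ is IC and $|x|+m\varepsilon\le v$, then some move $x^{ij}$ is IC.
\end{lemma}
\begin{proof}
The segment from $x$ to a maximizer of \eqref{eq:v} contains an IC scheme $y$ of level $|x|+m\varepsilon$. Let $w^k$ be $x$ with its $k$th coordinate replaced by $y_k$. The average of $w^1,\dots,w^m$ is $x+(y-x)/m$, which is IC and has level $|x|+\varepsilon$.

Maximize $\delta\cdot w$ over all convex combinations $w$ of $w^1,\dots,w^m$ that have this level. This is a linear program in nonnegative weights with two equality constraints, so some optimum has at most two nonzero weights. That optimum $w$ is IC and agrees with $x$ outside two states $i\ne j$. Name them so that $\delta_i\ge\delta_j$. Then $x^{ij}$ is defined, and it arises from $w$ by shifting mass from $j$ to $i$. Hence $\delta\cdot x^{ij}\ge\delta\cdot w\ge0$.
\end{proof}

\begin{lemma}\label{lem:inv}
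Suppose $z=F_\prec(u)$ is not IC, and we are given an IC scheme $y$ of level $u$. Then at most $m-1$ tests at level $u$ find states $j\prec i$ with $\delta_i>\delta_j$.
\end{lemma}
\begin{proof}
We use a hybrid argument. Starting from $z$, repeatedly choose a coordinate $j$ that is above $y_j$ and a coordinate $i$ that is below $y_i$, and shift mass from $j$ to $i$ until one of them agrees with $y$. Each shift settles a coordinate and the last settles two, so we reach $y$ within $m-1$ shifts.

Test the scheme after each shift. The first shift to be accepted has increased the inner product with $\delta$, so its states satisfy $\delta_i>\delta_j$. Coordinates only move toward $y$, so $z_j>y_j\ge0$ and $z_i<y_i\le\lambda_i$. Thus $F_\prec(u)$ uses $j$ although $i$ is not full, which forces $j\prec i$.
\end{proof}

\subsection{Towards \texorpdfstring{$\mathrm{poly}(m)\log\log T$}{poly(m) log log T} Regret}

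\xhdr{Overview of the algorithm}
Algorithm~\ref{alg:unknown} divides the step of Algorithm~\ref{alg:known} by $m$, to make up for the factor $m$ in Lemma~\ref{lem:pair}. Each iteration is a \emph{fast success}, a \emph{slow success} or a \emph{failure}.

\begin{algorithm}[ht]
\caption{Fixed-fraction policy with a guessed order}\label{alg:unknown}
\DontPrintSemicolon
$(L,R,q)\gets(0,1,1/2)$; $x\gets0$; let $\prec$ be any order\;
\While{$q>1/T$}{
  $\varepsilon\gets q(R-L)/m$; $u\gets L+\varepsilon$\;
  \uIf(\tcp*[f]{fast success}){the test of $F_\prec(u)$ is accepted}{
    $x\gets F_\prec(u)$; $L\gets u$\;
  }
  \uElseIf(\tcp*[f]{slow success}){the test of some move $y=x^{ij}$ is accepted}{
    find and record a comparison by Lemma~\ref{lem:inv}\;
    let $\prec$ be any order that puts the better state first in every recorded comparison\;
    $x\gets y$; $L\gets u$\;
  }
  \Else(\tcp*[f]{failure}){
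    $R\gets L+m\varepsilon$, and if $L>0$ also $q\gets q^2$\;
  }
}
Play $x$ until the end.\;
\end{algorithm}

\begin{theorem}\label{thm:unknown}
On every instance, Algorithm~\ref{alg:unknown} has regret at most $m^2\log\log T+8m^4$.
\end{theorem}
\begin{proof}
The scheme $x$ is always IC with level $L$, and Lemma~\ref{lem:pair} ensures $v\le R$. The recorded comparisons are true strict inequalities, so some order agrees with all of them. Each new record contradicts the current order and hence differs from all earlier records. So there are at most $\binom m2$ slow successes.

A success lowers $\Phi=(R-L)/q$ by $(R-L)/m$. A failure updates $(L,R,q)$ exactly as a rejection does in Algorithm~\ref{alg:known}. As before, there are at most $\lceil\log\log T\rceil$ failures with $L>0$, and the rounds after the loop contribute at most $2$. An iteration makes at most $1+m(m-1)+(m-1)=m^2$ tests, all at level $u$.

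\xhdr{Before the first success}
The numbers $mu$ are $1/2,1/4,\dots$ and all exceed $v$. The ratios $v/u$ therefore sum to at most $2m$, and these iterations cost at most $m^2\cdot2m$.

\xhdr{From the first success on}
Let $u_0$ be the level of the first success. At the start of that iteration, $R-L=2mu_0$ and $\Phi=4mu_0$. From then on $u\ge u_0$, so $v/u\le1+g$, where $g=(R-L)/u_0$ is evaluated at the start of the iteration. A fast success thus costs at most $g$, and any other iteration costs at most $m^2(1+g)$.

Over the successes, the drops in $\Phi$ give $\sum g\le4m^2$. Over the failures, $\sum g\le4m$, because $g$ starts at $2m$, never increases, and is at least halved by each failure. The regret is therefore at most
\[
m^2\Big(2m+\tbinom m2+\lceil\log\log T\rceil+4m^2+4m\Big)+2\ \le\ m^2\log\log T+8m^4,
\]
where we used $m\ge2$.
\end{proof}

\section{\texorpdfstring{$\Omega(\log\log T)$}{Omega(log log T)} Regret Lower Bound}

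The lower bound allows the policy to randomize, to use any finite number of signals, and to know the order of the states.

\begin{theorem}\label{thm:lower}
Every policy has regret at least $\log\log T-4$ on some instance with two states.
\end{theorem}

\xhdr{Overview of the proof}
We first write the regret of any scheme as an average of regrets of posted prices. We then show that, when $v$ is uniformly random, the regret of a price pays for the information that it reveals.

\xhdr{Step 1: Signals are prices}
For $v\in[7/8,1)$, take $\lambda=(1/2,1/2)$ and $\delta=(2v-1,-1)$. By \eqref{eq:v}, the optimal payoff is indeed $v$. Fix a scheme $\pi$. After a signal that is never sent in state $1$, the user skips whatever $v$ is. Give every other signal the \emph{price}
\[
p_\sigma=\frac{\Pr[\sigma]}{\pi(1,\sigma)}=\frac{\pi(1,\sigma)+\pi(2,\sigma)}{2\pi(1,\sigma)} .
\]
The user watches if and only if $(2v-1)\pi(1,\sigma)\ge\pi(2,\sigma)$, that is, $p_\sigma\le v$. Summing over the priced signals, whose weights $\pi(1,\sigma)$ add up to $1$, we obtain
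\begin{equation}\label{eq:price}
v-U(\pi)=\sum\nolimits_\sigma\pi(1,\sigma)\big(v-p_\sigma\ind{p_\sigma\le v}\big).
\end{equation}

\xhdr{Step 2: Regret pays for information}
Define $\Psi(\Delta)=\log\big(2+\ln(1/\Delta)\big)$.

\begin{lemma}\label{lem:info}
Let $v$ be uniform on a subinterval of $[7/8,1)$ of length $\Delta>0$. For $p>0$, let $\Delta'$ be the length of the part of this interval that is consistent with the bit $\ind{p\le v}$. Then
\[
\E\big[v-p\,\ind{p\le v}\big]\ \ge\ p\,\E\big[\Psi(\Delta')-\Psi(\Delta)\big]+\Delta/4 .
\]
\end{lemma}
\begin{proof}
If $p$ is not interior to the interval, then $\Delta'=\Delta$ almost surely and the left side is at least $\Delta/2$. Otherwise let $q=\Pr[v<p]\in(0,1)$. Since $\E v=p+\Delta/2-q\Delta$, the left side equals $pq+\Delta/2-q\Delta$.

Put $H=2+\ln(1/\Delta)$. The length $\Delta'$ is $q\Delta$ with probability $q$ and $(1-q)\Delta$ otherwise. Using $\ln y\le y-1$ in both inequalities,
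\begin{align*}
\E\big[\Psi(\Delta')-\Psi(\Delta)\big]
&=q+q\log\frac{H+\ln\frac1q}{2H}+(1-q)\log\frac{H+\ln\frac1{1-q}}{H}\\
&\le q+\frac{q\big(\ln\frac\Delta q-2\big)+2(1-q)\ln\frac1{1-q}}{2H\ln2}
\ \le\ q+\frac{\Delta-q}{2H\ln2}.
\end{align*}
Let $\kappa=p/(2H\ln2)$. Since $H>4$, we have $\kappa\le1/4$. Since $\Delta H$ increases on $(0,1/8]$, we have $2\Delta H\ln2<0.71<p$, and so $\kappa\ge\Delta$. Hence
\[
p\,\E\big[\Psi(\Delta')-\Psi(\Delta)\big]\le pq+\kappa\Delta-\kappa q\le pq+\Delta/4-q\Delta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Regret is nonnegative, so we may assume $T>2^{16}$. Draw $v$ uniformly from $[7/8,1)$. Condition on the policy's random seed and on the history before round $t$. That history depends on $v$ only through comparisons with prices, so $v$ is uniform on the interval of consistent values. Let $\Delta_t$ be its length, so that $\Delta_1=1/8$.

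Under this conditioning, the state and the signal of round $t$ are independent of $v$. A priced signal $\sigma$ occurs with probability $\pi_t(1,\sigma)p_\sigma$, and the other signals leave the interval unchanged. Apply Lemma~\ref{lem:info} to each $p_\sigma$, average with the weights $\pi_t(1,\sigma)$, and use \eqref{eq:price}. After removing the conditioning, this gives
\[
\E[v-U(\pi_t)]\ge\E\big[\Psi(\Delta_{t+1})-\Psi(\Delta_t)+\Delta_t/4\big].
\]
Sum over $t$ and write $\Delta=\Delta_{T+1}$, which is at most every $\Delta_t$. The regret averaged over $v$ is at least
\[
\E\big[\big(\Psi(\Delta)-\Psi(1/8)\big)+T\Delta/4\big].
\]
Both terms are nonnegative. If $\Delta\le T^{-1/2}$, the first is at least $\log\frac{\ln T}{2(2+\ln8)}\ge\log\log T-4$. Otherwise the second is at least $\sqrt T/4\ge\log\log T$. So the average regret is at least $\log\log T-4$, and the same holds for some $v$.
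\end{proof}

\section{Extensions}\label{sec:ext}

Two other settings of \citet{FTX} follow from the same arguments.

\xhdr{Affine state-dependent preference}
If $\delta$ is affine in a real state, then the increasing or the decreasing order is correct. Run Algorithm~\ref{alg:known} with one of them. After a rejection, test the other order at the same level, unless it has been discarded. If that test is accepted, treat the level as accepted and discard the first order, which is incorrect by Lemma~\ref{lem:fill}. Each iteration still decides whether $u\le v$, so $(L,R,q)$ evolves as before. After the loop, play the last accepted scheme (or $0$ if there is none).

Rejections now cost at most twice as much. The one possible switch adds a test of cost $v/u\le v/u_0\le2$. The regret is therefore at most $2\log\log T+14$. The argument also covers a continuum of states: sums become integrals, and $F_\prec(u)$ recommends on the first $u$ of the prior mass in the order $\prec$, randomizing at an atom if needed.

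\xhdr{Users with misspecified beliefs}
Suppose $\lambda$ has full support and users hold an unknown prior $\lambda^\dagger$. They act exactly like users with prior $\lambda$ and gains $\delta_i\lambda_i^\dagger/\lambda_i$. Theorem~\ref{thm:unknown} thus applies unchanged, and Theorem~\ref{thm:known} applies when the order of these gains is known.

\section{Conclusions and Future Work}

The potential $(R-L)/q$ accounts for all the upper bounds above. With a known order, the minimax regret lies between $\log\log T-4$ and $\log\log T+9$.

\xhdr{Dependence on the number of states}
With an unknown order, the coefficient of $\log\log T$ lies between $1$ and $m^2$. We do not know whether it must grow with $m$, or whether regret $O(\log\log T)+\mathrm{poly}(m)$ is possible.

\end{document}
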